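\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\toy}{\mathrm{toy}}

\title{An efficient multivariate Kaplan--Meier estimator\\ by maximum smoothed likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonparametric estimation of a $d$-dimensional distribution function from independently right-censored data, followed up to a finite horizon. We construct a maximum smoothed likelihood estimator (MSLE), characterize it by duality conditions and give a convergent algorithm. The estimator is a proper distribution function, and we prove that it is asymptotically efficient, as a process, in every dimension. The only condition on the failure and censoring distributions is that the horizon is reached with positive probability. They need not have densities, and the censoring times need not be observed or discrete. This solves the efficiency problem in the case left open by van der Laan (1996), also for $d>2$. We also obtain asymptotically exact confidence bands.
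\end{abstract}

\section{Introduction}

In \cite{Gr14}, Groeneboom determined the limit distribution of the maximum smoothed likelihood estimator (MSLE) for interval censoring, case 2, although no formula for this estimator is available. His argument runs as follows. Once the observations are smoothed, the equality part of the duality conditions is a nonlinear integral equation. This equation is solved near the true model by the contraction argument behind the implicit function theorem. The solution also satisfies the inequality constraints, so it is the MSLE, and it can be replaced by the solution of a linear equation and then by a ``toy estimator.'' Here we use this method for a different and older problem: finding an efficient multivariate version of the Kaplan--Meier estimator.

The model is as follows. A vector $T=(T_1,\dots,T_d)$ of failure times has distribution $F_0$, and an independent vector $C$ of censoring times has distribution $G_0$. Both are unknown. We observe $n$ independent copies $O^i=(Y^i,\Delta^i)$ of
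\[
O=(Y,\Delta)=\Phi(T,C),\qquad Y_j=T_j\wedge C_j,\qquad \Delta_j=1_{\{T_j\le C_j\}}.
\]
Inequalities between vectors are coordinatewise, and $\one=(1,\dots,1)$. As in \cite{vdL96}, the data are used up to a horizon $\tau$. That is, $T$ and $C$ are replaced by $T\wedge\tau$ and $C\wedge\tau$, which does not change the distribution function below $\tau$. Efficiency refers to these data; we return to the horizon in Section~\ref{sec:concl}. After rescaling, $\tau=\one$. Our only assumption on the model is that $P(Y=\one)>0$.

\begin{condition}\label{c1}
$F_0$ and $G_0$ are distributions on $[0,1]^d$ with $\gamma=F_0\{\one\}G_0\{\one\}>0$.
\end{condition}

We write $F\psi=\int\psi\,dF$, $\psi_t=1_{[0,t]}$ and $F(t)=F\psi_t$. The law of $O$ is $P_0$, its empirical version is $\Pn$, and $\Gn=\sqrt n(\Pn-P_0)$. An observation is called complete if $D=1_{\{T\le C\}}$ equals $1$.

\subsection{Earlier estimators and the information bound}

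For $d=1$ the nonparametric maximum likelihood estimator is the Kaplan--Meier estimator. It has no negative mass and is efficient \cite{We82}. For $d=2$ the likelihood approach breaks down \cite{TLC86,vdL96}. An observation censored in one coordinate confines $T$ to a half-line. For continuous data this half-line contains no complete observation, and the likelihood does not say how to distribute mass along it.

Many alternatives have been proposed; see \cite{Pr14} and Chapter 3 of \cite{PZ19}. The best known are those of Dabrowska \cite{Da88} and Prentice and Cai \cite{PC92}. They are $\sqrt n$-consistent, and efficient if all four variables are independent, but not efficient in general \cite{GLW95}. Nor are they distribution functions: the negative mass of Dabrowska's estimator does not vanish as $n\to\infty$ \cite{Pru91}. Inverse probability weighting \cite{Bu88} gives nonnegative masses, but makes little use of the partly censored observations.

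The closest earlier result is due to van der Laan \cite{vdL96}. For $d=2$ he widened the half-lines to strips. He proved, under regularity conditions, that the resulting maximum likelihood estimator is efficient if the censoring times are always observed or are discrete. For the usual model, in which neither is the case, he proposed to simulate the missing censoring times, and left efficiency as a conjecture. Quale, van der Laan and Robins \cite{QLR06} later gave a bivariate estimator which is efficient provided it is supplied with suitably consistent estimates of $F_0$ and $G_0$. It is not constrained to be a distribution function. We know of no estimator, even for $d=2$, that has been proved efficient under Condition~\ref{c1} alone.

The information bound has the form familiar from missing data problems \cite{RRZ94,vdV98}. We include the short derivation, because no smoothness is assumed. On $L_2(F_0)$ define
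\[
Aa=\E\{a(T)\mid O\},\qquad \mathcal Ia=\E\{Aa\mid T=\cdot\,\},
\]
and let $\pi_0(t)=G_0[t,\one]\ge\gamma$. The operator $\mathcal I$ is self-adjoint, and
\begin{equation}\label{coercive}
\int a\,\mathcal Ia\,dF_0=\E(Aa)^2\ge \E\,Da(T)^2=\int \pi_0a^2\,dF_0\ge\gamma\int a^2\,dF_0 .
\end{equation}
So $\|\mathcal I^{-1}\|\le1/\gamma$, and we can define $v_\psi=A\mathcal I^{-1}\psi$.

The vectors $T$ and $C$ are conditionally independent given $O$. Indeed, let $J$ be a set of coordinates. On the event that exactly these are uncensored, $O$ is equivalent to $(T_J,C_{J^c})$. Given $(T_J,C_{J^c})$, the vectors $T_{J^c}$ and $C_J$ are independent, and the event restricts each of them separately. Hence $\E(Aa\mid C)=F_0a$ for all $a$, and
\begin{equation}\label{twoid}
\E(v_\psi\mid T)=\psi(T),\qquad \E(v_\psi\mid C)=F_0\psi .
\end{equation}
The path $dF_s=(1+sf)\,dF_0$, $dG_s=(1+sg)\,dG_0$, with $f,g$ bounded and centered, has score $\E\{f(T)+g(C)\mid O\}$. By \eqref{twoid}, the covariance of this score with $v_\psi$ is $F_0(\psi f)$, the derivative of $F_s\psi$. Moreover, $v_\psi-F_0\psi$ belongs to the closure of the set of scores. It is therefore the efficient influence function for $F_0\psi$.

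\subsection{The MSLE for multivariate right censoring}

We smooth the incomplete observations only. Let
\[
\mathcal Z=[-1,2]^d\times\bigl(\{0,1\}^d\setminus\{\one\}\bigr),
\]
and let $dz$ be the product of Lebesgue and counting measure, with total mass $V=3^d(2^d-1)$. For $z=(x,\delta')\in\mathcal Z$ and $o=(y,\delta)$ with $\delta\ne\one$, put
\begin{equation}\label{kernel}
k_n(z\mid o)=(1-\varepsilon_n)1_{\{\delta'=\delta\}}\prod_{j=1}^d\frac1{b_n}K\Bigl(\frac{x_j-y_j}{b_n}\Bigr)+\frac{\varepsilon_n}V .
\end{equation}
This is a probability density in $z$. If $\delta=\one$, put $k_n(z\mid o)=0$.

\begin{condition}[Conditions on the kernel]\label{c2}
$K$ is a bounded symmetric probability density, zero outside $[-1,1]$ and nonincreasing on $[0,\infty)$. The numbers $b_n,\varepsilon_n\in(0,1)$ tend to zero, and
\[
M_n=\frac1{\varepsilon_nb_n^d}\qquad\text{satisfies}\qquad M_n^3/n\to0 .
\]
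\end{condition}

For example, one can take $\varepsilon_n=1/\log n$ and $b_n=n^{-r}$ with any $0<r<1/(3d)$.

After smoothing, the censoring distribution no longer factors out of the likelihood, so we need a pilot estimate of it. An inefficient one suffices. Let
\[
U(x)=(x,1]\cup\{1\},\qquad S_0(c)=P\{T_j\in U(c_j)\text{ for all }j\}\ge\gamma .
\]
Following Campbell and F\"oldes \cite{CF82}, we estimate $S_0(c)$ by a product $\tilde S_n(c)$ of $d$ factors. The $j$th factor is the ordinary Kaplan--Meier estimate of the probability that $T_j\in U(c_j)$, computed from the subjects with $Y_l\in U(c_l)$ for all $l<j$. Let $D'$ be the indicator that $T_j\in U(C_j)$ for all $j$, or equivalently that $\Delta_j=0$ or $Y_j=1$ for each $j$. If $D=1$ then $Y=T$, and if $D'=1$ then $Y=C$. Define the measures
\[
\mu_n\psi=\Pn\{D\psi(Y)\},\qquad \mu_n'\psi=\Pn\{D'\psi(Y)\},
\]
and let $\tilde G_n$ be the probability measure proportional to $d\mu'_n/\tilde S_n$. Put
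\[
\tilde\pi_n(t)=\tilde G_n[t,\one],\qquad
\tilde q_n(z\mid t)=\int k_n\bigl(z\mid\Phi(t,c)\bigr)\,d\tilde G_n(c).
\]
Note that $\int\tilde q_n(z\mid t)\,dz=1-\tilde\pi_n(t)$.

The smoothed data and the smoothed model are
\[
\tilde h_n(z)=\frac1n\sum_{i=1}^nk_n(z\mid O^i),\qquad h_F(z)=\int\tilde q_n(z\mid t)\,dF(t),
\]
and the smoothed log likelihood is
\begin{equation}\label{crit}
\ell_n(F)=\int\log F\{t\}\,d\mu_n(t)+\int\tilde h_n(z)\log h_F(z)\,dz .
\end{equation}
Let $\cT_n$ be the finite support of $\mu_n$. \emph{The MSLE $\hat F_n$ is the maximizer of $\ell_n$ over the probability distributions on $\cT_n$.} We will see that, with probability tending to one, it maximizes $\ell_n$ over all distributions.

The definition is used on the event $\Omega_n$ that some $Y^i$ equals $\one$ (so that $\tilde S_n$ and $\tilde\pi_n$ are positive) and $\tilde G_n\{\one\}<1$. Outside $\Omega_n$, we let $\hat F_n$ be the empirical distribution of the $Y^i$. If $G_0\{\one\}=1$, there is no censoring and $\hat F_n$ is always this efficient estimator. From now on we exclude this trivial case.

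Several ingredients have been used before. Smoothing the data and the model with the same kernel goes back to \cite{BL94}. It was used by Seo and Lindsay \cite{SL13} to restore consistency of maximum likelihood; see also \cite{GJW12}. Kernel smoothing of singly censored observations occurs in Pruitt's estimator, studied in \cite{vdL94}. Our toy estimator is an augmented inverse probability weighted estimator in the sense of \cite{RRZ94}, and likelihood weights of the form \eqref{Feta} below appear, with finitely many constraints, in \cite{Tan06}.

Section~\ref{sec:char} characterizes the MSLE and treats the pilot estimates. Section~\ref{sec:alg} gives an algorithm. Efficiency and confidence bands are the subject of Section~\ref{sec:asy}. The proofs of the lemmas are in the Appendix.

\section{Characterization of the MSLE and consistency of the pilot}\label{sec:char}

For a finite measure $F$ with support $\cT_n$, define
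\[
\nabla_F(t)=1-\int\tilde q_n(z\mid t)\frac{\tilde h_n(z)}{h_F(z)}\,dz,\qquad t\in[0,1]^d .
\]

\begin{lemma}\label{l:char}
On $\Omega_n$ the MSLE exists and is unique. A finite measure $F$ with support $\cT_n$ equals $\hat F_n$ if and only if
\begin{equation}\label{fen1}
\nabla_F(t)F\{t\}=\mu_n\{t\},\qquad t\in\cT_n .
\end{equation}
If in addition
\begin{equation}\label{fen2}
\nabla_F(t)\ge0,\qquad t\in[0,1]^d,
\end{equation}
then $F$ is the unique maximizer of $\ell_n$ over all distributions on $[0,1]^d$.
\end{lemma}

If the fit were perfect, $h_F=\tilde h_n$, we would have $\nabla_F=\tilde\pi_n$. So we will expand the MSLE around the inverse probability weighted measure
\[
d\tilde F_n=d\mu_n/\tilde\pi_n .
\]
The corresponding measures with the true weights are $dF_n^*=d\mu_n/\pi_0$ and $dG_n^*=d\mu_n'/S_0$. They are unbiased for $F_0$ and $G_0$, since $\E(D\mid T)=\pi_0(T)$ and $\E(D'\mid C)=S_0(C)$. Let $\cR$ be the class of all products of $d$ intervals, and put $\|\nu\|_\cR=\sup_{R\in\cR}|\nu(R)|$.

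\begin{lemma}\label{l:pilot}
Under Condition~\ref{c1}, $P(\Omega_n)\to1$ and
\begin{equation}\label{rel}
d\tilde F_n=(1+\alpha_n)\,dF_n^*,\qquad d\tilde G_n=(1+\beta_n)\,dG_n^*,\qquad
\|\alpha_n\|_\infty+\|\beta_n\|_\infty=O_p(n^{-1/2}).
\end{equation}
The measures $F_n^*-F_0$, $\tilde F_n-F_0$, $G_n^*-G_0$ and $\tilde G_n-G_0$ are $O_p(n^{-1/2})$ in the norm $\|\cdot\|_\cR$.
\end{lemma}

The multiplicative form \eqref{rel} allows us to integrate functions that have no regularity at all.

\begin{lemma}\label{l:hilbert}
Let Condition~\ref{c1} hold. Let $f_n$ be nonrandom, bounded measurable functions with values in separable Hilbert spaces, which may depend on $n$.
\begin{enumerate}
\item[(i)] If $f_n$ is defined on $[0,1]^d$, then
\[
\Bigl\|\int f_n\,d(\tilde F_n-F_0)\Bigr\|=O_p(n^{-1/2})\Bigl(\int\|f_n\|^2\,dF_0\Bigr)^{1/2}.
\]
The same holds with $\tilde G_n,G_0$ in place of $\tilde F_n,F_0$.
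\item[(ii)] If $f_n$ is defined on $[0,1]^d\times[0,1]^d$, then
\[
\Bigl\|\iint f_n(t,c)\,d(\tilde F_n-F_0)(t)\,d(\tilde G_n-G_0)(c)\Bigr\|=O_p(n^{-1})\sup_{t,c}\|f_n(t,c)\| .
\]
\end{enumerate}
\end{lemma}

\section{Algorithm}\label{sec:alg}

Equation \eqref{fen1} suggests the EM iteration
\[
F^{(k+1)}\{t\}=\mu_n\{t\}+\{1-\nabla_{F^{(k)}}(t)\}F^{(k)}\{t\},\qquad t\in\cT_n,
\]
started at the uniform distribution on $\cT_n$. Each complete observation keeps its own mass, and the mass of the incomplete observations is divided among the complete ones.

On $\Omega_n$ this iteration converges to $\hat F_n$. For $k\ge1$ the iterates lie in the compact set of distributions with $F\{t\}\ge\mu_n\{t\}$ on $\cT_n$, and the iteration map is continuous there. Jensen's inequality, applied to the logarithm of $h_{F^{(k+1)}}/h_{F^{(k)}}$, gives
\[
\ell_n(F^{(k+1)})-\ell_n(F^{(k)})\ge\sum_{t\in\cT_n}F^{(k+1)}\{t\}\log\frac{F^{(k+1)}\{t\}}{F^{(k)}\{t\}}\ge0 .
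\]
As $\ell_n$ is bounded above, $F^{(k+1)}-F^{(k)}\to0$. Every limit point therefore satisfies \eqref{fen1} and equals $\hat F_n$.

\section{Asymptotic distribution}\label{sec:asy}

\subsection{Main result and road map}

\begin{theorem}\label{t:main}
Let $d\ge1$, and let Conditions~\ref{c1} and~\ref{c2} hold.
\begin{enumerate}
\item[(i)] With probability tending to one, $\hat F_n$ is the unique maximizer of \eqref{crit} over all distributions on $[0,1]^d$.
\item[(ii)] For every bounded measurable function $\psi$,
\[
\sqrt n(\hat F_n\psi-F_0\psi)=\Gn v_\psi+o_p(1).
\]
\item[(iii)] The process $\sqrt n(\hat F_n-F_0)$ converges weakly in $\ell^\infty([0,1]^d)$ to a tight centered Gaussian process $\mathbb Z$ with
$\E\,\mathbb Z(s)\mathbb Z(t)=\operatorname{cov}(v_{\psi_s},v_{\psi_t})$.
\end{enumerate}
Consequently, $\hat F_n$ is a regular and asymptotically efficient estimator of $F_0$ in $\ell^\infty([0,1]^d)$.
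\end{theorem}

\begin{remark}
One choice of $(K,b_n,\varepsilon_n)$ works for all $F_0$ and $G_0$. These may have atoms or singular parts, and ties between $T_j$ and $C_j$ are allowed. A common censoring time $C_1=\dots=C_d$ is included. There is no bias term, and $b_n$ may tend to zero arbitrarily slowly. By inclusion and exclusion, the conclusions carry over to the survival function.
\end{remark}

The proof has three steps, of which the first two follow the plan of \cite{Gr14}. We solve \eqref{fen1} by a contraction and check that the solution satisfies \eqref{fen2}. We then pass to a linear equation, and from there to a toy estimator. Finally, we show that the influence function of the toy estimator converges to $v_\psi$.

The last convergence can be arbitrarily slow, so the argument must not need a rate for it. This is achieved by expanding around the \emph{smoothed} model, in which the toy estimator is exactly unbiased. The approximation error then only occurs multiplied by an error of order $n^{-1/2}$.

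Define
\[
q_0(z\mid t)=\int k_n\bigl(z\mid\Phi(t,c)\bigr)\,dG_0(c),\qquad h_0(z)=\int q_0(z\mid t)\,dF_0(t)=\E\tilde h_n(z).
\]
Let $H=L_2(h_0\,dz)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. These objects and the following operators depend on $n$:
\begin{align*}
Qw(t)&=\int q_0(z\mid t)w(z)\,dz,& Q^*a(z)&=\frac1{h_0(z)}\int q_0(z\mid t)a(t)\,dF_0(t),\\
\tilde Qw(t)&=\int \tilde q_n(z\mid t)w(z)\,dz,& \tilde Q^*a(z)&=\frac1{h_0(z)}\int \tilde q_n(z\mid t)a(t)\,d\tilde F_n(t).
\end{align*}
Here $Q^*$ is the adjoint of $Q:H\to L_2(F_0)$, and $\tilde Q^*$ is the adjoint of $\tilde Q:H\to L_2(\tilde F_n)$. By Jensen's inequality, $Q$ and $Q^*$ have norm at most $1$.

We take $\eta=\tilde h_n/h_F-1$ as the unknown in \eqref{fen1}. Then $\nabla_F=\tilde\pi_n-\tilde Q\eta$, so $F$ must be the measure
\begin{equation}\label{Feta}
dF_\eta=\frac{d\mu_n}{\tilde\pi_n-\tilde Q\eta},
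\end{equation}
and $\eta$ must solve the nonlinear integral equation
\begin{equation}\label{nonlin}
\phi_n(\eta):=\frac{(1+\eta)h_{F_\eta}-\tilde h_n}{h_0}=0 .
\end{equation}
We have $\phi_n(0)=-\xi_n$, where $\xi_n=(\tilde h_n-h_{\tilde F_n})/h_0$. The derivative of $\phi_n$ at zero and its population version are
\[
\tilde L\eta=\frac{h_{\tilde F_n}}{h_0}\,\eta+\tilde Q^*\Bigl(\frac{\tilde Q\eta}{\tilde\pi_n}\Bigr),\qquad
L\eta=\eta+Q^*\Bigl(\frac{Q\eta}{\pi_0}\Bigr).
\]
The operator $L$ is the identity plus a nonnegative self-adjoint operator. Hence $\|L^{-1}\|\le1$ for every bandwidth. Unlike in \cite{Gr14}, the off-diagonal part of $L$ contributes to the limit variance and has to be kept.

In what follows, $\Psi$ is either the class $\{\psi_t:t\in[0,1]^d\}$ or consists of one measurable function with $|\psi|\le1$. We put $\rho_n=M_nn^{-1/2}$, and $\lesssim$ denotes inequality up to a constant that does not depend on $n$. Conditions~\ref{c1} and~\ref{c2} are assumed throughout.

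\begin{lemma}\label{l:op}
\begin{enumerate}
\item[(i)] $\|h_{\tilde F_n}/h_0-1\|_\infty+\|\tilde h_n/h_0-1\|_\infty=O_p(\rho_n)$.
\item[(ii)] With probability tending to one we have $\tilde\pi_n\ge\gamma/2$ and, for all $w$ and $a$,
\begin{gather*}
\|\tilde Qw\|_\infty\lesssim M_n^{1/2}\|w\|,\qquad \|\tilde Qw\|_{L_2(\tilde F_n)}\le2\|w\|,\\
\|\tilde Q^*a\|_\infty\le2\|a\|_\infty,\qquad \|\tilde Q^*a\|\le2\|a\|_{L_2(\tilde F_n)} .
\end{gather*}
\item[(iii)] $\|\tilde L-L\|=O_p(\rho_n)$ and $\sup_{\psi\in\Psi}\|\tilde Q^*(\psi/\tilde\pi_n)-Q^*(\psi/\pi_0)\|=O_p(\rho_n)$.
\item[(iv)] $\|\xi_n\|=O_p(M_n^{1/2}n^{-1/2})$.
\end{enumerate}
\end{lemma}

Replacing \eqref{nonlin} by the linear equation $L\eta=\xi_n$ leads to the linearized estimator
\begin{equation}\label{barF}
\bar F_n\psi=\tilde F_n\psi+\langle w_\psi,\xi_n\rangle,\qquad w_\psi=L^{-1}Q^*(\psi/\pi_0).
\end{equation}
Note that $\|w_\psi\|\le\gamma^{-1}\|\psi\|_{L_2(F_0)}$.

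\begin{lemma}\label{l:ift}
With probability tending to one, \eqref{nonlin} has a solution $\hat\eta_n$ such that $F_{\hat\eta_n}$ satisfies \eqref{fen1} and \eqref{fen2}, and thus equals $\hat F_n$. Furthermore,
\[
\sup_{\psi\in\Psi}|\hat F_n\psi-\bar F_n\psi|=O_p(M_n^{3/2}/n)=o_p(n^{-1/2}).
\]
\end{lemma}

The toy estimator is the sample mean $F_n^\toy\psi=\Pn v_{n,\psi}$ of the nonrandom function
\begin{equation}\label{toy}
v_{n,\psi}(O)=Da_{n,\psi}(Y)+\int k_n(z\mid O)w_\psi(z)\,dz,\qquad a_{n,\psi}=\frac{\psi-Qw_\psi}{\pi_0}.
\end{equation}
It is unbiased, because for every $t$
\begin{equation}\label{unbiased}
\int v_{n,\psi}(\Phi(t,c))\,dG_0(c)=\pi_0(t)a_{n,\psi}(t)+Qw_\psi(t)=\psi(t).
\end{equation}

\begin{lemma}\label{l:if}
For each bounded measurable $\psi$, $v_{n,\psi}\to v_\psi$ in $L_2(P_0)$.
\end{lemma}

The next lemma shows that the inefficiency of the pilot does not affect the limit. It rests on the second identity in \eqref{twoid}.

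\begin{lemma}\label{l:toy}
For each bounded measurable $\psi$, $\bar F_n\psi=F_n^\toy\psi+o_p(n^{-1/2})$.
\end{lemma}

We do not know whether the functions $v_{\psi_t}$ form a Donsker class under Condition~\ref{c1}. Tightness is therefore proved directly.

\begin{lemma}\label{l:tight}
The processes $t\mapsto\sqrt n(\bar F_n\psi_t-F_0\psi_t)$ are asymptotically uniformly equicontinuous in probability for the totally bounded semimetric $\sigma(s,t)=\|\psi_s-\psi_t\|_{L_2(F_0)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (i) follows from Lemmas~\ref{l:char} and~\ref{l:ift}. By Lemmas~\ref{l:ift} and~\ref{l:toy} and by \eqref{unbiased},
\[
\sqrt n(\hat F_n\psi-F_0\psi)=\Gn v_{n,\psi}+o_p(1).
\]
The variance of $\Gn(v_{n,\psi}-v_\psi)$ tends to zero by Lemma~\ref{l:if}. This proves (ii), and with it the convergence of the finite-dimensional distributions in (iii). Tightness follows from Lemmas~\ref{l:ift} and~\ref{l:tight}.

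An estimator that is asymptotically linear in the efficient influence function is regular and efficient. Efficiency of all coordinates, together with weak convergence to a tight limit, gives efficiency in $\ell^\infty$ for a differentiable parameter; see Sections 25.3 and 25.7 of \cite{vdV98}. The parameter is differentiable because $F_s$ is linear in $s$ along the paths of Section 1.1 and $\sup_t\|v_{\psi_t}\|_{L_2(P_0)}\le1/\gamma$.
\end{proof}

\subsection{Confidence bands}

Let $\hat w_t$ solve the linear integral equation
\begin{equation}\label{what}
h_{\tilde F_n}(z)w(z)=\int\tilde q_n(z\mid x)\frac{\psi_t(x)-\tilde Qw(x)}{\tilde\pi_n(x)}\,d\tilde F_n(x),
\end{equation}
which involves only the data. Put
\[
\hat v_t(O)=D\,\frac{\psi_t(Y)-\tilde Q\hat w_t(Y)}{\tilde\pi_n(Y)}+\int k_n(z\mid O)\hat w_t(z)\,dz,\qquad
\mathbb Z_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\zeta_i\{\hat v_t(O^i)-\Pn\hat v_t\},
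\]
where the $\zeta_i$ are independent standard normal variables, independent of the data.

\begin{theorem}\label{t:band}
Let Conditions~\ref{c1} and~\ref{c2} hold. With probability tending to one, \eqref{what} has a unique square integrable solution for every $t$. Given the data, $\mathbb Z_n$ converges weakly to $\mathbb Z$, in probability. If $F_0\{\one\}<1$, $0<\theta<1$, and $z_n$ is the conditional $\theta$-quantile of $\|\mathbb Z_n\|_\infty$, then
\[
P\bigl\{|\hat F_n(t)-F_0(t)|\le z_n/\sqrt n\ \text{ for all }t\bigr\}\to\theta .
\]
\end{theorem}

The proof is in the Appendix.

\section{Concluding remarks and open problems}\label{sec:concl}

On a finite horizon, the two basic properties of the Kaplan--Meier estimator, nonnegative mass and efficiency, can thus be had in any dimension and without smoothness.

For $d\ge2$, follow-up beyond the horizon may carry information about $F_0$ below it. The next lemma gives a condition under which a distant horizon loses arbitrarily little.

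\begin{lemma}\label{l:horizon}
Let $T$ and $C$ be independent with values in $[0,\infty)^d$, and let $P(Y\ge m\one)>0$ for all $m$. Suppose that $F_0$ has a density, bounded away from zero and infinity, with respect to some product probability measure. Fix $t$. As $m\to\infty$, the asymptotic variance of the MSLE of $F_0(t)$ with horizon $m\one$ converges to the information bound for the untruncated data.
\end{lemma}

We do not know whether the untruncated bound can be attained for arbitrary $F_0$. Our theorem concerns the MSLE, and it does not decide whether the particular randomized estimator proposed in \cite{vdL96} is efficient too. The condition $M_n^3/n\to0$ is probably not sharp. We have not studied data-driven bandwidths or the behavior in small samples, where the number of complete observations will be a limitation if $d$ is large.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

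\begin{proof}[Proof of Lemma~\ref{l:char}]
On $\Omega_n$ we have $\one\in\cT_n$ and $\tilde q_n(z\mid\one)\ge\varepsilon_n\{1-\tilde\pi_n(\one)\}/V>0$. So $\ell_n$ is finite and strictly concave on the relative interior of the simplex of distributions on $\cT_n$. It tends to $-\infty$ at the boundary, since its second term is bounded above. There is thus a unique maximizer, and it is interior. At the maximizer, the partial derivatives $\mu_n\{t\}/F\{t\}+1-\nabla_F(t)$ do not depend on $t\in\cT_n$.

For any finite measure $F$ with support $\cT_n$,
\begin{equation}\label{mass}
\int(1-\nabla_F)\,dF=\int\tilde h_n\,dz=1-\mu_n(\cT_n).
\end{equation}
Hence the common value of the partial derivatives is $1$, which is \eqref{fen1}.

Conversely, \eqref{fen1} and \eqref{mass} imply that $F$ has mass $1$. For any distribution $F'$ on $[0,1]^d$, the inequality $\log x\le x-1$ then gives
\[
\ell_n(F')-\ell_n(F)\le\int_{\cT_n}\nabla_F\,dF'+\int(1-\nabla_F)\,dF'-1=-\int_{[0,1]^d\setminus\cT_n}\nabla_F\,dF' .
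\]
The inequality is strict unless $F'\{t\}=F\{t\}$ on $\cT_n$, that is, unless $F'=F$. The right side vanishes if $F'(\cT_n)=1$, and it is nonpositive for all $F'$ under \eqref{fen2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pilot}]
Fix $j$ and $c$, and let $\mathcal E=\{Y_l\in U(c_l)\text{ for all }l<j\}$. Since $U(c_l)$ is an upper interval, $\mathcal E$ is the intersection of the corresponding events for $T$ and for $C$. So $T$ and $C$ are independent given $\mathcal E$. Put
\[
N(s)=P(\mathcal E,\,Y_j\le s,\,\Delta_j=1),\qquad J(s)=P(\mathcal E,\,Y_j\ge s)\ge\gamma,\qquad d\Lambda=dN/J .
\]
Then $\Lambda$ is the cumulative hazard function of $T_j$ given $\mathcal E$, and
\[
P\{T_j\in U(c_j)\mid T_l\in U(c_l),\ l<j\}=\prod_{[0,1]\setminus U(c_j)}(1-d\Lambda).
\]
The product of these probabilities over $j$ is $S_0(c)$. The $j$th factor of $\tilde S_n(c)$ is obtained by inserting the empirical versions $N_n$, $J_n$ and $\Lambda_n$.

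The sets involved form a VC class, so $N_n-N$ and $J_n-J$ are $O_p(n^{-1/2})$ uniformly in $(s,c)$. In
\[
d\Lambda_n-d\Lambda=J_n^{-1}d(N_n-N)+(J_n^{-1}-J^{-1})\,dN
\]
the function $J_n^{-1}$ is monotone, and at most $2/\gamma$ with probability tending to one. Integration by parts shows that $\Lambda_n-\Lambda=O_p(n^{-1/2})$ uniformly. By the Duhamel equation \cite{GJ90},
\[
\prod_{[0,x]}(1-d\Lambda_n)-\prod_{[0,x]}(1-d\Lambda)
=-\int_{[0,x]}\prod_{[0,s)}(1-d\Lambda_n)\prod_{(s,x]}(1-d\Lambda)\,d(\Lambda_n-\Lambda)(s).
\]
The integrand is a product of two monotone functions with values in $[0,1]$. So this difference is also $O_p(n^{-1/2})$ uniformly, and so is its limit as $x\uparrow1$. We conclude that $\|\tilde S_n-S_0\|_\infty=O_p(n^{-1/2})$.

The classes $\{D1_R(Y)/\pi_0(Y)\}$ and $\{D'1_R(Y)/S_0(Y)\}$, $R\in\cR$, are bounded VC classes. This gives the claims for $F_n^*$ and $G_n^*$. Since
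\[
1+\beta_n=\frac{S_0/\tilde S_n}{\int (S_0/\tilde S_n)\,dG_n^*},
\]
the claims for $\beta_n$ and $\tilde G_n$ follow. In particular, $\|\tilde\pi_n-\pi_0\|_\infty=O_p(n^{-1/2})$, which gives the claims for $\alpha_n=\pi_0/\tilde\pi_n-1$ and $\tilde F_n$. Finally, $P(\Omega_n)\to1$ because $\gamma>0$ and $\tilde\pi_n(\one)\to G_0\{\one\}<1$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hilbert}]
(i) Write $\tilde F_n-F_0=(F_n^*-F_0)+\alpha_nF_n^*$, and use \eqref{rel} together with
\[
\E\Bigl\|\int f_n\,d(F_n^*-F_0)\Bigr\|^2\le\frac1{n\gamma}\int\|f_n\|^2dF_0,\qquad
\E\int\|f_n\|\,dF_n^*=\int\|f_n\|\,dF_0 .
\]
The proof for $\tilde G_n$ is the same.

(ii) We may assume that $\|f_n\|\le1$. Write $F_n^*-F_0=n^{-1}\sum_i\nu_i$ and $G_n^*-G_0=n^{-1}\sum_i\nu_i'$. The signed measures $\nu_i,\nu_i'$ depend on $O^i$ only, have mean zero, and have total variation at most $1+1/\gamma$. By \eqref{rel}, the double integral splits into four terms.

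The first is $n^{-2}\sum_{i,j}X_{ij}$, where $X_{ij}=\iint f_n\,d\nu_i\,d\nu_j'$ is bounded. The diagonal contributes $O(1/n)$. For $i\ne j$ and $k\ne l$ we have $\E\langle X_{ij},X_{kl}\rangle=0$ unless $\{i,j\}=\{k,l\}$. So the rest has second moment $O(n^{-2})$.

The second is the integral with respect to $\alpha_nF_n^*\times(G_n^*-G_0)$. Its norm is at most
\[
\frac{\|\alpha_n\|_\infty}{\gamma n}\sum_{i=1}^n\Bigl\|\frac1n\sum_{j=1}^n\int f_n(Y^i,c)\,d\nu_j'(c)\Bigr\| .
\]
Separating $j=i$ and conditioning on $O^i$, we see that each summand has expectation $O(n^{-1/2})$. This term is thus $O_p(1/n)$. The integral with respect to $(F_n^*-F_0)\times\beta_nG_n^*$ is treated symmetrically. The last term has norm at most $\gamma^{-2}\|\alpha_n\|_\infty\|\beta_n\|_\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:op}]
We start with two properties of the kernel. We have $p=P(D=0)\ge F_0\{\one\}(1-G_0\{\one\})>0$, $\int h_0\,dz=p$ and $h_0\ge p\varepsilon_n/V$. Hence $k_n\lesssim b_n^{-d}\lesssim M_nh_0$. So the element $e(t,c)=k_n(\cdot\mid\Phi(t,c))/h_0$ of $H$ satisfies
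\begin{equation}\label{enorm}
\sup_{t,c}\|e(t,c)\|^2\lesssim M_n .
\end{equation}

Next, $K(u)=\int_0^{K(0)}1_{\{K(u)>s\}}\,ds$, and the level sets of $K$ are intervals. For fixed $z$, the function $k_n(z\mid\cdot)$ is therefore a mixture, of total weight $\lesssim b_n^{-d}$, of indicators of sets $R\times\{\delta\}$ with $R\in\cR$. The sections of $\Phi^{-1}(R\times\{\delta\})$ at fixed $t$ or fixed $c$ belong to $\cR$. Hence, for every finite signed measure $\nu$,
\begin{equation}\label{rect}
\sup_c\Bigl\|\int e(t,c)\,d\nu(t)\Bigr\|_\infty+\sup_t\Bigl\|\int e(t,c)\,d\nu(c)\Bigr\|_\infty\lesssim M_n\|\nu\|_\cR .
\end{equation}

(i) The mixture representation and the VC property of the sets $R\times\{\delta\}$ give the bound for $\tilde h_n$. For the other bound, apply \eqref{rect} and Lemma~\ref{l:pilot} to
\begin{equation}\label{split}
\frac{h_{\tilde F_n}}{h_0}-1=\iint e\,d(\tilde F_n-F_0)\,d\tilde G_n+\iint e\,dF_0\,d(\tilde G_n-G_0).
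\end{equation}

(ii) Since $\tilde Qw(t)=\int\langle w,e(t,c)\rangle\,d\tilde G_n(c)$, the first inequality follows from \eqref{enorm}. With probability tending to one, $\tilde\pi_n\ge\gamma/2$ and $h_{\tilde F_n}\le2h_0$. Then $\|\tilde Q^*a\|_\infty\le2\|a\|_\infty$, and by Jensen's inequality
\[
\int(\tilde Qw)^2\,d\tilde F_n\le\int w^2h_{\tilde F_n}\,dz\le2\|w\|^2 .
\]
The last inequality of (ii) follows by taking adjoints.

(iii) By \eqref{rect}, $\|(\tilde Q-Q)w\|_\infty=O_p(\rho_n)\|w\|$, uniformly in $w$. Consider
\[
\langle u,\tilde Lw\rangle=\int uw\,h_{\tilde F_n}\,dz+\int\frac{\tilde Qu\,\tilde Qw}{\tilde\pi_n}\,d\tilde F_n,\qquad \|u\|,\|w\|\le1 .
\]
By (i) and (ii), replacing $h_{\tilde F_n},\tilde Q,\tilde\pi_n$ by $h_0,Q,\pi_0$ changes this by $O_p(\rho_n)$, uniformly in $u$ and $w$. What remains differs from $\langle u,Lw\rangle$ by
\[
\int\frac{Qu\,Qw}{\pi_0}\,d(\tilde F_n-F_0)
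=\Bigl\langle u\otimes w,\int\frac{e_t\otimes e_t}{\pi_0(t)}\,d(\tilde F_n-F_0)(t)\Bigr\rangle_{H\otimes H},
\]
where $e_t=\int e(t,c)\,dG_0(c)$. By \eqref{enorm}, $e_t\otimes e_t$ has norm $\lesssim M_n$. So Lemma~\ref{l:hilbert}(i) bounds this expression by $O_p(\rho_n)$.

For the second claim, let $d\tilde\nu_\psi=\psi\tilde\pi_n^{-2}\,d\mu_n$ and $d\nu_\psi=\psi\pi_0^{-1}dF_0$. Then
\[
\|\tilde\nu_\psi-\nu_\psi\|_\cR\le\|\tilde\pi_n^{-2}-\pi_0^{-2}\|_\infty
+\sup_{R\in\cR}\bigl|(\Pn-P_0)\{D(\psi1_R\pi_0^{-2})(Y)\}\bigr| .
\]
This is $O_p(n^{-1/2})$ uniformly in $\psi\in\Psi$, again by the VC property. We have
\[
\tilde Q^*(\psi/\tilde\pi_n)-Q^*(\psi/\pi_0)=\iint e\,d\tilde\nu_\psi\,d\tilde G_n-\iint e\,d\nu_\psi\,dG_0 .
\]
Split this as in \eqref{split}, and use \eqref{rect} and $\|\cdot\|\le\|\cdot\|_\infty$.

(iv) The vector $e(T,C)$ is a function of $O$. By Lemma~\ref{l:hilbert}(ii) and \eqref{enorm},
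\begin{equation}\label{xi}
\xi_n=(\Pn-P_0)e-\iint e\,d(\tilde F_n-F_0)\,dG_0-\iint e\,dF_0\,d(\tilde G_n-G_0)+r_n,
\end{equation}
with $\|r_n\|=O_p(M_n^{1/2}/n)$. Each of the three leading terms has norm $O_p(M_n^{1/2}n^{-1/2})$. For the first this follows from its second moment, and for the others from Lemma~\ref{l:hilbert}(i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ift}]
We work on the intersection of $\Omega_n$ and the event in Lemma~\ref{l:op}(ii). Let
\[
\mathcal B_n=\{\eta\in H:\|\eta\|\le2\|\xi_n\|\},\qquad s_\eta=\tilde Q\eta/\tilde\pi_n .
\]
On $\mathcal B_n$ we have $\|s_\eta\|_\infty\lesssim M_n^{1/2}\|\xi_n\|=O_p(\rho_n)$, so we may assume that $\|s_\eta\|_\infty\le1/2$ there. Then $dF_\eta=d\tilde F_n/(1-s_\eta)$ is a positive measure with support $\cT_n$, and $h_{F_\eta}/h_0=\tilde Q^*\{1/(1-s_\eta)\}$. Consequently,
\[
\phi_n(\eta)=-\xi_n+\tilde L\eta+\mathcal N(\eta),\qquad
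\mathcal N(\eta)=\tilde Q^*\Bigl(\frac{s_\eta^2}{1-s_\eta}\Bigr)+\eta\,\tilde Q^*\Bigl(\frac{s_\eta}{1-s_\eta}\Bigr).
\]
For $\eta,\eta'\in\mathcal B_n$, Lemma~\ref{l:op}(ii) gives
\begin{align*}
\|\mathcal N(\eta)-\mathcal N(\eta')\|
&\lesssim(\|s_\eta\|_\infty+\|s_{\eta'}\|_\infty)\|s_\eta-s_{\eta'}\|_{L_2(\tilde F_n)}\\
&\qquad+\|\eta-\eta'\|\,\|s_\eta\|_\infty+\|\eta'\|\,\|s_\eta-s_{\eta'}\|_\infty\\
&\lesssim M_n^{1/2}\|\xi_n\|\,\|\eta-\eta'\| .
\end{align*}
By Lemma~\ref{l:op}(iii) and $\|L^{-1}\|\le1$, the map
\[
\eta\mapsto\eta-L^{-1}\phi_n(\eta)=L^{-1}\{\xi_n-(\tilde L-L)\eta-\mathcal N(\eta)\}
\]
therefore has a Lipschitz constant $\kappa_n=O_p(\rho_n)$ on $\mathcal B_n$. It sends $0$ to $L^{-1}\xi_n$, which has norm at most $\|\xi_n\|$. When $\kappa_n\le1/2$, it is a contraction of $\mathcal B_n$ into itself. Its fixed point $\hat\eta_n$ solves \eqref{nonlin}, and
\begin{equation}\label{etalin}
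\|\hat\eta_n-L^{-1}\xi_n\|\le2\kappa_n\|\xi_n\|=O_p(M_n^{3/2}/n).
\end{equation}

For $F=F_{\hat\eta_n}$ we have $\tilde h_n/h_F=1+\hat\eta_n$ almost everywhere. Hence
\[
\nabla_F=\tilde\pi_n-\tilde Q\hat\eta_n=\tilde\pi_n(1-s_{\hat\eta_n})\ge\gamma/4
\]
on the whole cube. So \eqref{fen1} and \eqref{fen2} hold, and $F=\hat F_n$ by Lemma~\ref{l:char}. Finally,
\[
\hat F_n\psi=\tilde F_n\psi+\langle\tilde Q^*(\psi/\tilde\pi_n),\hat\eta_n\rangle+\int\frac{\psi s_{\hat\eta_n}^2}{1-s_{\hat\eta_n}}\,d\tilde F_n .
\]
The last term is $\lesssim\|\hat\eta_n\|^2=O_p(M_n/n)$ in absolute value. By Lemma~\ref{l:op}(iii), (iv) and \eqref{etalin}, the middle term equals
\[
\langle Q^*(\psi/\pi_0),L^{-1}\xi_n\rangle+O_p(M_n^{3/2}/n)=\langle w_\psi,\xi_n\rangle+O_p(M_n^{3/2}/n),
\]
uniformly in $\psi\in\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:if}]
We define a blurred observation $W_n$. If $D=1$, let $W_n=O$. If $D=0$, draw $W_n$ from $k_n(\cdot\mid O)$, independently of $(T,C)$ given $O$. With probability at least $1-\varepsilon_n$, $W_n$ has the same censoring pattern as $O$ and is within $b_n$ of it in each coordinate. Let $\|\cdot\|_2$ denote the $L_2$-norm of a random variable. For $f\in L_2(P_0)$ and any bounded, uniformly continuous $f'$,
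\[
\|f(O)-\E\{f(O)\mid W_n\}\|_2\le\|f(O)-f'(W_n)\|_2\to\|f(O)-f'(O)\|_2 .
\]
Such $f'$ are dense in $L_2(P_0)$, so the left side tends to zero.

Put $A_na=\E\{a(T)\mid W_n\}=\E(Aa\mid W_n)$ and $\mathcal I_na=\E(A_na\mid T=\cdot\,)$. We have just shown that $\|A_na-Aa\|_2\to0$ for each $a\in L_2(F_0)$. Hence $\mathcal I_na\to\mathcal Ia$ in $L_2(F_0)$.

On $\{D=0\}$ the pair $(T,W_n)$ has law $q_0(z\mid t)\,dF_0(t)\,dz$. Therefore $A_na=a(T)$ if $D=1$, $A_na=Q^*a(W_n)$ if $D=0$, and
\[
\mathcal I_na=\pi_0a+QQ^*a .
\]
In particular, $\|\mathcal I_n^{-1}\|\le1/\gamma$.

Write $a_n=a_{n,\psi}$. The equation $Lw_\psi=Q^*(\psi/\pi_0)$ says that $w_\psi=Q^*a_n$. By \eqref{toy}, this gives $\mathcal I_na_n=\psi$ and $v_{n,\psi}=\E(A_na_n\mid O)$. With $a=\mathcal I^{-1}\psi$, we obtain
\[
a_n-a=\mathcal I_n^{-1}(\mathcal I-\mathcal I_n)a\to0\quad\text{in }L_2(F_0),
\]
and so
\[
\|v_{n,\psi}-v_\psi\|_2\le\|A_na_n-Aa\|_2\le\|a_n-a\|_{L_2(F_0)}+\|A_na-Aa\|_2\to0 .\qedhere
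\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:toy}]
Let $f_n(t,c)=v_{n,\psi}(\Phi(t,c))$. By \eqref{enorm}, $\|f_n\|_\infty\lesssim M_n^{1/2}$. We have $\int f_n(\cdot,c)\,d\tilde G_n(c)=\tilde\pi_na_{n,\psi}+\tilde Qw_\psi$. Together with \eqref{unbiased} and $\tilde\pi_n\,d\tilde F_n=d\mu_n$, this yields
\[
\iint f_n\,d\tilde F_n\,d(\tilde G_n-G_0)=\mu_na_{n,\psi}+\int w_\psi h_{\tilde F_n}\,dz-\tilde F_n\psi .
\]
Since $F_n^\toy\psi=\mu_na_{n,\psi}+\int w_\psi\tilde h_n\,dz$, we get the exact identity
\[
F_n^\toy\psi-\bar F_n\psi=\iint f_n\,d\tilde F_n\,d(\tilde G_n-G_0).
\]
By Lemma~\ref{l:hilbert}(ii), replacing $\tilde F_n$ by $F_0$ on the right changes it by $O_p(M_n^{1/2}/n)=o_p(n^{-1/2})$. As $\tilde G_n$ and $G_0$ both have mass $1$, what is left equals
\[
\int g_n\,d(\tilde G_n-G_0),\qquad g_n(c)=\int f_n(t,c)\,dF_0(t)-F_0\psi .
\]
By \eqref{twoid}, $g_n(C)=\E(v_{n,\psi}-v_\psi\mid C)$ almost surely. So $\|g_n\|_{L_2(G_0)}\to0$ by Lemma~\ref{l:if}, and the integral is $o_p(n^{-1/2})$ by Lemma~\ref{l:hilbert}(i).
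\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tight}]
Put $u_\psi(o)=\int k_n(z\mid o)w_\psi(z)\,dz$ and $Bw(c)=\int\langle w,e(t,c)\rangle\,dF_0(t)$. Inserting \eqref{xi} and \eqref{rel} into \eqref{barF} gives
\begin{align}
\sqrt n(\bar F_n\psi-F_0\psi)&=\Gn\{D(\psi/\pi_0)(Y)\}+\Gn m_\psi\notag\\
&\quad+\sqrt n\Bigl\{\int\alpha_n(\psi-Qw_\psi)\,dF_n^*-\int\beta_nBw_\psi\,dG_n^*\Bigr\}+o_p(1),\label{rep}
\end{align}
uniformly in $|\psi|\le1$, where
\[
m_\psi(O)=u_\psi(O)-D\frac{Qw_\psi(Y)}{\pi_0(Y)}-D'\frac{Bw_\psi(Y)}{S_0(Y)} .
\]
All terms are linear in $\psi$. We treat them in turn.

The class $\{\psi_t\}$ is VC, so the $\sigma$-covering numbers of $[0,1]^d$ grow polynomially. The first term of \eqref{rep} is asymptotically equicontinuous, being an empirical process indexed by a bounded VC class whose $L_2(P_0)$-distances are $\lesssim\sigma$.

For the second term, Jensen's inequality and \eqref{enorm} give
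\[
\|m_\psi\|_{L_2(P_0)}\lesssim\|w_\psi\|\lesssim\|\psi\|_{L_2(F_0)},\qquad
\|m_\psi\|_\infty\lesssim M_n^{1/2}\|\psi\|_{L_2(F_0)} .
\]
In particular, the paths of $t\mapsto\Gn m_{\psi_t}$ are $\sigma$-continuous. Since $M_n\le n$ eventually, Bernstein's inequality gives
\[
P\bigl\{|\Gn(m_{\psi_s}-m_{\psi_t})|>x\,\sigma(s,t)\bigr\}\le2\exp\Bigl\{-\frac{x^2}{c_0(1+x)}\Bigr\},
\]
with $c_0$ independent of $n,s,t$. So the increments are $\lesssim\sigma(s,t)$ in the Orlicz norm of $e^x-1$. The logarithm of the covering numbers is integrable at zero. The chaining inequality (Theorem 2.2.4 of \cite{vdVW96}) now gives equicontinuity, uniformly in $n$.

For $\psi=\psi_s-\psi_t$, the third term is bounded in absolute value by
\[
O_p(1)\bigl\{F_n^*|\psi|+F_n^*|Qw_\psi|+G_n^*|Bw_\psi|\bigr\}.
\]
As $|\psi|=\psi_s+\psi_t-2\psi_{s\wedge t}$, we have $F_n^*|\psi|\le\sigma(s,t)+O_p(n^{-1/2})$, uniformly. By \eqref{rect},
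\[
F_n^*|Qw_\psi|\le\int|w_\psi(z)|\int q_0(z\mid x)\,dF_n^*(x)\,dz\le\{1+O_p(\rho_n)\}\|w_\psi\| ,
\]
and the same bound holds for $G_n^*|Bw_\psi|$. The increment of the third term is thus at most $O_p(1)\sigma(s,t)+o_p(1)$, uniformly in $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:band}]
After division by $h_0$, equation \eqref{what} reads $\tilde Lw=\tilde Q^*(\psi_t/\tilde\pi_n)$. By Lemma~\ref{l:op}(iii), with probability tending to one $\tilde L$ is invertible with $\|\tilde L^{-1}\|\le2$. The same lemma gives $\sup_t\|\hat w_t-w_{\psi_t}\|=O_p(\rho_n)$. Using \eqref{enorm} and the bounds for $\tilde Q-Q$ and $\tilde\pi_n-\pi_0$, we get
\[
\sup_t\|\hat v_t-v_{n,\psi_t}\|_\infty=O_p(M_n^{1/2}\rho_n)=o_p(1).
\]
For fixed $t$, $\Pn(v_{n,\psi_t}-v_{\psi_t})^2=o_p(1)$ by Lemma~\ref{l:if} and Markov's inequality. So the conditional covariances of the Gaussian process $\mathbb Z_n$ converge in probability to those of $\mathbb Z$.

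With probability tending to one we have, by Lemma~\ref{l:op}(i) and (ii), both $\tilde h_n\le2h_0$ and $\|\hat w_s-\hat w_t\|\lesssim\|\psi_s-\psi_t\|_{L_2(\tilde F_n)}$ for all $s,t$. Then
\begin{align*}
\Pn(\hat v_s-\hat v_t)^2&\le\int\frac{\{\psi_s-\psi_t-\tilde Q(\hat w_s-\hat w_t)\}^2}{\tilde\pi_n}\,d\tilde F_n+\int(\hat w_s-\hat w_t)^2\tilde h_n\,dz\\
&\lesssim\|\psi_s-\psi_t\|^2_{L_2(\tilde F_n)} .
\end{align*}
The semimetric on the right converges to $\sigma$ uniformly, in probability. By the VC property, its covering numbers have a polynomial bound that does not depend on the data, since $\tilde F_n$ has mass at most $2/\gamma$. Dudley's entropy bound (Corollary 2.2.8 of \cite{vdVW96}) gives conditional asymptotic equicontinuity, and hence the conditional weak convergence.

If $F_0\{\one\}<1$, then by \eqref{twoid} $\operatorname{var}\mathbb Z(t)\ge F_0(t)\{1-F_0(t)\}>0$ for some $t$. The norm of a nonzero, tight, centered Gaussian element has a continuous distribution function, strictly increasing on $(0,\infty)$; see Theorem 11.1 of \cite{DLS98}. So $z_n$ converges in probability to the $\theta$-quantile of $\|\mathbb Z\|_\infty$, and Theorem~\ref{t:main}(iii) gives the coverage.
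\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:horizon}]
Let $m>\max_jt_j$, $T^{(m)}=T\wedge m\one$ and $O^{(m)}=\Phi(T^{(m)},C\wedge m\one)$. The $\sigma$-fields generated by the $O^{(m)}$ increase to the one generated by $O$. The closed affine set
\[
\mathcal G=\{u\in L_2(P_0):\E(u\mid T)=\psi_t(T)\}
\]
contains $D(\psi_t/\pi_0)(Y)$. Its element $v$ of minimal norm lies in the closure of the range of $A$. As in Section 1.1, $\operatorname{var}(v)$ is therefore the information bound for the untruncated data. Likewise, the asymptotic variance in Theorem~\ref{t:main} with horizon $m\one$ is $\operatorname{var}(v^{(m)})$, where $v^{(m)}$ has minimal norm among the $O^{(m)}$-measurable elements of $\mathcal G$. All elements of $\mathcal G$ have the same mean. It is thus enough to find $O^{(m)}$-measurable $u_m\in\mathcal G$ with $u_m\to v$ in $L_2(P_0)$.

Let $\E^\circ$ denote expectation when $F_0$ is replaced by the product measure in the statement. This replacement gives an equivalent $L_2$-norm and does not change conditional expectations given $T$. Put $u_m=\E^\circ(v\mid O^{(m)})$. Then $u_m\to v$ by martingale convergence.

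Under the product measure, the coordinates of $T$ are independent given $O$, and the conditional law of $T_j$ depends only on $(Y_j,\Delta_j)$. Also, $T_j\wedge m=m$ if $Y_j\ge m$. For a bounded function $a=a(T^{(m)})$ we therefore have $\E^\circ(a\mid O)=\E^\circ(a\mid O^{(m)})$. Hence
\[
\E^\circ(u_ma)=\E^\circ\{v\,\E^\circ(a\mid O^{(m)})\}=\E^\circ(va)=\E^\circ\{\psi_t(T)a\}.
\]
Both $\E(u_m\mid T)$ and $\psi_t(T)$ are functions of $T^{(m)}$, so they coincide, and $u_m\in\mathcal G$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL94} Basu, A. and Lindsay, B. G. (1994). Minimum disparity estimation for continuous models: efficiency, distributions and robustness. \emph{Ann. Inst. Statist. Math.} \textbf{46} 683--705.

\bibitem{Bu88} Burke, M. D. (1988). Estimation of a bivariate distribution function under random censorship. \emph{Biometrika} \textbf{75} 379--382.

\bibitem{CF82} Campbell, G. and F\"oldes, A. (1982). Large-sample properties of nonparametric bivariate estimators with censored data. In \emph{Nonparametric Statistical Inference}, Colloq. Math. Soc. J\'anos Bolyai \textbf{32}. North-Holland.

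\bibitem{Da88} Dabrowska, D. M. (1988). Kaplan--Meier estimate on the plane. \emph{Ann. Statist.} \textbf{16} 1475--1489.

\bibitem{DLS98} Davydov, Yu. A., Lifshits, M. A. and Smorodina, N. V. (1998). \emph{Local Properties of Distributions of Stochastic Functionals}. Amer. Math. Soc.

\bibitem{GJ90} Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. \emph{Ann. Statist.} \textbf{18} 1501--1555.

\bibitem{GLW95} Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{31} 545--597.

\bibitem{Gr14} Groeneboom, P. (2014). Maximum smoothed likelihood estimators for the interval censoring model. \emph{Ann. Statist.} \textbf{42} 2092--2137. arXiv:1203.4401.

\bibitem{GJW12} Groeneboom, P., Jongbloed, G. and Witte, B. I. (2011). A maximum smoothed likelihood estimator in the current status continuous mark model. arXiv:1109.1172.

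\bibitem{Pr14} Prentice, R. L. (2014). Self-consistent nonparametric maximum likelihood estimator of the bivariate survivor function. \emph{Biometrika} \textbf{101} 505--518.

\bibitem{PC92} Prentice, R. L. and Cai, J. (1992). Covariance and survivor function estimation using censored multivariate failure time data. \emph{Biometrika} \textbf{79} 495--512.

\bibitem{PZ19} Prentice, R. L. and Zhao, S. (2019). \emph{The Statistical Analysis of Multivariate Failure Time Data: A Marginal Modeling Approach}. Chapman \& Hall/CRC.

\bibitem{Pru91} Pruitt, R. C. (1991). On negative mass assigned by the bivariate Kaplan--Meier estimator. \emph{Ann. Statist.} \textbf{19} 443--453.

\bibitem{QLR06} Quale, C. M., van der Laan, M. J. and Robins, J. (2006). Locally efficient estimation with bivariate right-censored data. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1076--1084.

\bibitem{RRZ94} Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} \textbf{89} 846--866.

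\bibitem{SL13} Seo, B. and Lindsay, B. G. (2013). A universally consistent modification of maximum likelihood. \emph{Statist. Sinica} \textbf{23} 467--487.

\bibitem{Tan06} Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1619--1637.

\bibitem{TLC86} Tsai, W.-Y., Leurgans, S. and Crowley, J. (1986). Nonparametric estimation of a bivariate survival function in the presence of censoring. \emph{Ann. Statist.} \textbf{14} 1351--1365.

\bibitem{vdL94} van der Laan, M. J. (1994). Modified EM-estimator of the bivariate survival function. \emph{Math. Methods Statist.} \textbf{3} 213--243.

\bibitem{vdL96} van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. \emph{Ann. Statist.} \textbf{24} 596--627.

\bibitem{vdV98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.

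\bibitem{vdVW96} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem{We82} Wellner, J. A. (1982). Asymptotic optimality of the product limit estimator. \emph{Ann. Statist.} \textbf{10} 595--602.

\end{thebibliography}
\end{document}
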